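\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Wz}{\widetilde W^{1,p;\alpha}_0}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
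\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[The gap phenomenon on $C^1$-domains]{The gap phenomenon for weighted $L^p$-Hardy inequalities on $C^1$ and asymptotically flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge2$, $p\in(1,\infty)$ and $\alpha\in\mathbb R$. Das, Pinchover and Devyver proved that the best constant in the weighted $L^p$-Hardy inequality on a domain with compact $C^{1,\gamma}$-boundary is attained exactly when it is smaller than the Hardy constant at infinity. They asked whether this holds for $C^1$-boundaries. We prove that it does, for all $p$ and $\alpha$ and for both bounded and exterior domains. The result holds more generally on vanishing Reifenberg flat domains, whose boundaries may have infinite area. We also show that the result is sharp. Whenever $\alpha+p\neq1$, a minimizer exists without a spectral gap on a domain whose boundary is everywhere differentiable, is smooth away from one point, and has an arbitrarily small Lipschitz constant.

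\medskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 49J40; Secondary 26D10, 35B09, 35J92.
\end{abstract}
\maketitle

\section{Introduction}

Fix $N\ge2$, $p\in(1,\infty)$ and $\al\in\R$. For a domain $\Om\subsetneq\R^N$, put $\delta(x)=\dist(x,\R^N\setminus\Om)$ and
\[
\E(\varphi):=\int_\Om|\nabla\varphi|^p\delta^{-\al}\dx,\qquad
\M(\varphi):=\int_\Om|\varphi|^p\delta^{-(\al+p)}\dx .
\]
The weighted Hardy inequality bounds $\M$ by a multiple of $\E$. The {\em weighted Hardy constant} and the {\em weighted Hardy constant at infinity} are
\[
H_{\al,p}(\Om):=\inf_{0\ne\varphi\in C_c^\infty(\Om)}\frac{\E(\varphi)}{\M(\varphi)},\qquad
\lambda^\infty_{\al,p}(\Om):=\sup_{K\subset\Om\text{ compact}}\ \inf_{0\ne\varphi\in C_c^\infty(\Om\setminus K)}\frac{\E(\varphi)}{\M(\varphi)} .
\]
Their difference $\Gamma_{\al,p}(\Om):=\lambda^\infty_{\al,p}(\Om)-H_{\al,p}(\Om)\ge0$ is the {\em spectral gap}. A {\em minimizer} is a nonzero function $u$ with $\E(u)=H_{\al,p}(\Om)\M(u)$ that belongs to the completion $\Wz(\Om)$ of $C_c^\infty(\Om)$ in the norm $(\E+\M)^{1/p}$. The {\em gap phenomenon} is the assertion that a minimizer exists if and only if $\Gamma_{\al,p}(\Om)>0$.

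For $\al=0$ and bounded $C^2$-domains, the gap phenomenon is due to Marcus, Mizel and Pinchover \cite{MMP} when $p=2$, and to Marcus and Shafrir \cite{MS} for general $p$. Existence of minimizers in exterior domains was studied in \cite{CW}. Lamberti and Pinchover \cite{LP} proved the equivalence for $\al=0$ on all domains with compact $C^{1,\gamma}$-boundary, and Das, Pinchover and Devyver \cite[Theorem 1.1]{DPD} extended it to every $\al\in\R$. They also showed that on these domains $\lambda^\infty_{\al,p}(\Om)$ equals
\[
c_*(\Om):=\begin{cases}c_{\al,p,1}&\text{if $\Om$ is bounded},\\ \min\{c_{\al,p,1},c_{\al,p,N}\}&\text{if $\Om$ is unbounded},\end{cases}
\qquad\text{where } c_{\al,p,m}:=\Big|\frac{\al+p-m}{p}\Big|^p;
\]
see \cite{Robinson} for related results when $p=2$.

That a gap produces a minimizer is a general compactness principle (cf.\ \cite{MMP,Tertikas}). Boundary regularity matters for the converse. In \cite{LP,DPD} the converse is proved with barriers built from the Green function of the $p$-Laplacian, and these depend on Hopf's lemma. As noted in \cite{LP}, Hopf's lemma still holds under a Dini condition on the normal, but it is false on $C^1$-domains. The first open problem in \cite[Section 8]{DPD} asks whether the gap phenomenon holds on domains with compact $C^1$-boundary. To our knowledge, this has been open even for $p=2$ and $\al=0$. We solve the problem in a larger class of domains.

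\begin{definition}
A domain $\Om$ with compact boundary and $\overline\Om\ne\R^N$ is {\em asymptotically flat} if
\[
\varepsilon_\Om(r):=\sup\big\{|\nabla\delta(x)-\nabla\delta(y)| \;\big|\; 0<\delta(x)<r,\ |x-y|\le\delta(x)/2\big\}\to0\qquad\text{as }r\to0 .
\]
Here $x$ and $y$ range over the points where $\delta$ is differentiable.
\end{definition}

No rate of convergence is required. Among domains with compact boundary, this class contains all $C^1$-domains and all vanishing Reifenberg flat domains (Lemma \ref{lem:reif}). The latter include snowflakes of infinite length.

\begin{theorem}\label{thm:main}
Let $\Om$ be asymptotically flat, for instance a bounded or exterior domain with compact $C^1$-boundary. Then $\lambda^\infty_{\al,p}(\Om)=c_*(\Om)$, and a minimizer exists if and only if $\Gamma_{\al,p}(\Om)>0$. In this case all minimizers are multiples of one positive function $u$, and
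\[
u=\delta^{\nu+o(1)}\qquad\text{as }\delta\to0,
\]
where $\nu$ is the unique root in $(\frac{\al+p-1}{p},\infty)$ of $|\nu|^{p-2}\nu[\al+(1-\nu)(p-1)]=H_{\al,p}(\Om)$.
\end{theorem}

The second result shows that $C^1$-regularity cannot be replaced by differentiability, by a small Lipschitz constant, or by both together.

\begin{theorem}\label{thm:counter}
Let $\al+p\ne1$ and $\ep>0$. There is a domain $\Om$ with compact boundary, bounded if $\al+p>1$ and exterior if $\al+p<1$, with the following properties.
\begin{enumerate}
\item[(i)] The boundary is $C^\infty$ except at one point. Near that point, $\Om$ is the epigraph of an everywhere differentiable function $f$ with $|\nabla f|\le\ep$.
\item[(ii)] We have $0<H_{\al,p}(\Om)=\lambda^\infty_{\al,p}(\Om)<c_{\al,p,1}$, and a minimizer exists.
\end{enumerate}
\end{theorem}

Let us outline the proof of Theorem \ref{thm:main}. The main task is to exclude a minimizer $u$ when $H_{\al,p}(\Om)=|\ka|^p$, where $\ka=(\al+p-1)/p$. On a $C^1$-domain, powers of a regularized distance only give $u\ge\delta^{\ka+o(1)}$, which does not force $\M(u)=\infty$. We therefore estimate averages of $w=\log(u/\delta^\ka)$ in place of its pointwise values.

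Two effects govern these averages as $\delta\to0$. The first is the quadratic term in the Riccati equation for $\nabla u/u$, which pushes them up. The second is the change in area of the level sets of $\delta$, which may push them down. Both are of second order in the oscillation of $\nabla\delta$. The key estimate, Proposition \ref{prop:key}, shows that on an asymptotically flat domain the second effect is an arbitrarily small fraction of the first. Its proof uses the exact equation $|\nabla\delta|=1$.

Sections \ref{sec:pre} and \ref{sec:wcp} adapt known tools to our setting, and Section \ref{sec:level} contains the key estimate. Theorem \ref{thm:main} is proved in Sections \ref{sec:bdd} and \ref{sec:unbdd}, and Theorem \ref{thm:counter} in Section \ref{sec:lip}. The other two open problems of \cite{DPD} are answered in Section \ref{sec:final}.

\medskip
We use the following notation.
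\begin{itemize}
\item $\Om_r:=\{0<\delta<r\}$, and $B_r(x)$ is the open ball with center $x$ and radius $r$.
\item $\ka:=(\al+p-1)/p$ and $\tilde\ka:=(\al+p-N)/p$. Thus $c_{\al,p,1}=|\ka|^p$ and $c_{\al,p,N}=|\tilde\ka|^p$.
\item $n:=\nabla\delta$, $t:=\log(1/\delta)$ and $\mathrm d\mu:=\delta^{-1}\dx$. Recall that $|n|=1$ a.e.\ in $\Om$.
\item $\Delta_{\al,p}u:=\diver(\delta^{-\al}|\nabla u|^{p-2}\nabla u)$.
\item $\avg$ denotes a mean value with respect to Lebesgue measure.
\item $X\asymp Y$ means that $C^{-1}Y\le X\le CY$ for a constant $C>0$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Positive solutions}\label{sub:pos}
Let $\partial\Om$ be compact. Fix Lipschitz functions $0\le\zeta_j\le1$ of $\delta$ such that $\zeta_j=1$ on $\{1/j\le\delta\le j\}$, $\zeta_j=0$ outside $\{1/(2j)<\delta<2j\}$, and $|\nabla\zeta_j|\le C/\delta$. They have compact support in $\Om$. Multiplying by $\zeta_j$ and mollifying, we see that every $u\in W^{1,p}_\loc(\Om)$ with $\E(u)+\M(u)<\infty$ belongs to $\Wz(\Om)$.

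Consider the equation, understood in the weak sense,
\begin{equation}\label{eq:EL}
-\Delta_{\al,p}u=\lambda\,\delta^{-(\al+p)}|u|^{p-2}u .
\end{equation}
We use three standard facts.
\begin{itemize}
\item If \eqref{eq:EL} has a positive supersolution in an open set $D\subset\Om$, then $\E\ge\lambda\M$ on $C_c^\infty(D)$ \cite[Theorem 4.3]{PP}.
\item Nonnegative solutions of \eqref{eq:EL} satisfy the local Harnack inequality \cite{Trudinger}.
\item Let $a$ be Lipschitz and bounded between positive constants, and let $F$ be bounded. Then bounded solutions of $\diver(a|\nabla v|^{p-2}\nabla v)=F$ are $C^1$, with interior gradient bounds that depend only on $N$, $p$ and these bounds \cite{Lieberman}.
\end{itemize}
After rescaling, the last two facts show that a positive solution of \eqref{eq:EL} in $B_{\delta(x)/2}(x)$ satisfies
\begin{equation}\label{eq:grad}
\delta(x)|\nabla u(x)|\le C(N,p,\al,\lambda)\,u(x).
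\end{equation}
If $u$ is a minimizer, then so is $|u|$, and $|u|$ solves \eqref{eq:EL} with $\lambda=H_{\al,p}(\Om)$. By the Harnack inequality, $u$ or $-u$ is positive.

\subsection{Asymptotically flat domains}
A domain with compact boundary is {\em vanishing Reifenberg flat} (cf.\ \cite{KT}) if the following holds. For every $\ep>0$, every sufficiently small $r$ and every $\xi\in\partial\Om$, there is a unit vector $e$ such that
\[
\{y\in B_r(\xi)\mid (y-\xi)\cdot e>\ep r\}\subset\Om\cap B_r(\xi)\subset\{y\mid (y-\xi)\cdot e\ge-\ep r\}.
\]
A domain with compact $C^1$-boundary has this property, since its normal is uniformly continuous.

\begin{lemma}\label{lem:reif}
Vanishing Reifenberg flat domains are asymptotically flat.
\end{lemma}
\begin{proof}
Clearly $\overline\Om\ne\R^N$. Let $\ep<1/10$ and let $\delta(x)$ be small. Take a nearest boundary point $\xi$ to $x$, put $r=10\delta(x)$, and let $e$ be as above. Suppose that $|y-x|\le\delta(x)/2$ and that $\delta$ is differentiable at $y$. Then $n(y)=(y-\xi')/\delta(y)$, where $\xi'\in B_r(\xi)$ is the nearest boundary point to $y$. The two inclusions give $(\xi'-\xi)\cdot e\le\ep r$ and $\delta(y)\le(y-\xi)\cdot e+\ep r$. Hence $n(y)\cdot e\ge1-2\ep r/\delta(y)\ge1-40\ep$, that is, $|n(y)-e|^2\le80\ep$.
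\end{proof}

\begin{lemma}\label{lem:reg}
Let $\Om$ be asymptotically flat.
\begin{enumerate}
\item[(i)] There is $\varrho\in C^\infty(\Om)$ such that $\varrho/\delta\to1$, $|\nabla\varrho-n|\to0$ and $\delta|D^2\varrho|\to0$, uniformly as $\delta\to0$.
\item[(ii)] For all $r,\si>0$ we have $\int_{\Om_r}\delta^\si\dmu<\infty$. Moreover, $\liminf_{\si\to0}\si\int_{\Om_r}\delta^\si\dmu>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a Whitney partition of unity $(\phi_i)$ in $\Om$ \cite[Chapter VI]{Stein}. We may arrange that the supports have bounded overlap and lie in balls $B_{\delta(x_i)/2}(x_i)$, that $|D^k\phi_i|\le C_k\delta^{-k}$, and that $\delta$ is differentiable at each $x_i$. Put $l_i(x)=\delta(x_i)+n(x_i)\cdot(x-x_i)$ and $\varrho=\sum\phi_il_i$. On the support of $\phi_i$ we have $l_i-\delta=o(\delta)$ and $\nabla l_i-n=o(1)$. The claims follow by differentiating $\varrho-l_j=\sum_i\phi_i(l_i-l_j)$ on the support of $\phi_j$.

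(ii) By (i), there is $r'>0$ such that $\diver(\delta^\si\nabla\varrho)\ge\frac\si2\delta^{\si-1}$ and $\nabla\varrho\cdot n>0$ in $\Om_{r'}$. Let $h\in C_c^\infty(0,r')$ increase from $0$ to $1$ on $(0,r'/2)$ and coincide with a fixed nonnegative function on $(r'/2,r')$. Then
\[
\frac\si2\int h(\delta)\delta^\si\dmu\le-\int h'(\delta)\delta^\si\,\nabla\varrho\cdot n\dx\le C,
\]
with $C$ independent of $h$. This gives the first claim.

Next take two balls of equal radius, one in $\Om$ and one outside $\overline\Om$. Consider the lines that are parallel to the line of centers and close to it. Each contains a segment in $\Om$, of a fixed length $s_0<r$, that ends on $\partial\Om$. On this segment $\delta$ is at most the distance to the endpoint. For $\si<1$, the integral of $\si\delta^{\si-1}$ over the segment is therefore at least $s_0^\si$. Fubini's theorem gives the second claim.
\end{proof}

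\subsection{A compactness lemma}
The following is the usual concentration-compactness argument (cf.\ \cite{MMP,Tertikas}). We allow the domain to vary, as this is needed in Section \ref{sec:lip}.

\begin{lemma}\label{lem:cpt}
Let $\Om^k$ and $\Om$ be domains with compact boundaries whose distance functions satisfy $\delta_k\to\delta$ uniformly in $\R^N$. Denote the functionals of $\Om^k$ by $\E_k$ and $\M_k$. Let $u_k\in\Wz(\Om^k)$ satisfy $\M_k(u_k)=1$ and $\limsup\E_k(u_k)\le H:=H_{\al,p}(\Om)$.
\begin{enumerate}
\item[(i)] A subsequence converges in $L^p_\loc(\Om)$ to some $u\in\Wz(\Om)$ with $\M(u)\le1$ and $\E(u)\le\liminf\E_k(u_k)$.
\item[(ii)] Suppose that there are $\lambda>H$ and a compact set $K\subset\Om$ such that $\E_k\ge\lambda\M_k$ on $C_c^\infty(\Om^k\setminus K)$ for all $k$. Then $\M(u)=1$, and $u$ is a minimizer.
\end{enumerate}
In particular, a minimizer exists whenever $\Gamma_{\al,p}(\Om)>0$.
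\end{lemma}
\begin{proof}
Part (i) follows from Rellich's theorem and weak lower semicontinuity. For (ii), let $\zeta_j$ be the cutoffs of $\Om$, with $j$ so large that $\zeta_j=1$ near $K$. Applying the hypothesis to $(1-\zeta_j)u_k$, we get
\[
\big(\lambda\M_k((1-\zeta_j)u_k)\big)^{1/p}\le\Big(\int_{\{\zeta_j<1\}}|\nabla u_k|^p\delta_k^{-\al}\dx\Big)^{1/p}+\Big(\int|u_k|^p|\nabla\zeta_j|^p\delta_k^{-\al}\dx\Big)^{1/p}.
\]
Let $k\to\infty$ and then $j\to\infty$. The last term tends to zero because $\M(u)<\infty$. We obtain
\[
\lambda(1-\M(u))\le H-\E(u)\le H(1-\M(u)),
\]
so $\M(u)=1$. For the final assertion, take $\Om^k=\Om$ and a minimizing sequence.
\end{proof}

Note also that $\delta_k\to\delta$ implies $\limsup H_{\al,p}(\Om^k)\le H_{\al,p}(\Om)$, as one sees by fixing a test function.

\section{Weak comparison principle, sub and supersolutions}\label{sec:wcp}

The next lemma is a version of \cite[Proposition 3.1]{MS} and \cite[Lemma 4.2]{DPD}, and rests on the computation of Anane \cite{Anane}. We recall the proof to show that it needs no boundary regularity.

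\begin{lemma}\label{lem:wcp}
Let $\partial\Om$ be compact, and let $D=\Om$ or $D=\Om_r$ with $r<\sup\delta$. Let $u_1$ be a subsolution and $u_2$ a supersolution of \eqref{eq:EL} in $D$, both positive and continuous on $\overline D\cap\Om$. Assume that $\delta|\nabla u_i|\le Cu_i$ in $D$ and that $\int_Du_1^p\delta^{-(\al+p)}\dx<\infty$.
\begin{enumerate}
\item[(i)] If $D=\Om_r$ and $u_1<u_2$ on $\{\delta=r\}$, then $u_1\le u_2$ in $D$.
\item[(ii)] If $D=\Om$, then $u_1/u_2$ is constant. In particular, minimizers are unique up to a constant factor.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y_i=\nabla\log u_i$ and $R(X,Y)=|X|^p+(p-1)|Y|^p-p|Y|^{p-2}Y\cdot X$. By strict convexity, $R\ge0$, with equality only if $X=Y$. Test the inequality for $u_i$ with $\zeta_j(u_1^p-u_2^p)^+u_i^{1-p}$ and subtract. This gives
\[
\int_{D\cap\{u_1>u_2\}}\zeta_j\big[u_1^pR(Y_1,Y_2)+u_2^pR(Y_2,Y_1)\big]\delta^{-\al}\dx\le C\int_{D\cap\{\zeta_j<1\}}u_1^p\delta^{-(\al+p)}\dx .
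\]
The right side tends to zero as $j\to\infty$. Hence $(\log(u_1/u_2))^+$, extended by zero to $\Om\setminus D$, is constant in $\Om$. This proves (i). For (ii), apply the same conclusion to all positive multiples of $u_1$.
\end{proof}

Put $\lambda_\beta:=|\beta|^{p-2}\beta[\al+(1-\beta)(p-1)]$. On $[\ka,\infty)$ this function of $\beta$ decreases strictly from $\lambda_\ka=c_{\al,p,1}$ to $-\infty$. If $\Om$ is asymptotically flat, then Lemma \ref{lem:reg}(i) and direct differentiation give
\begin{equation}\label{eq:bar}
-\Delta_{\al,p}\varrho^\beta=(\lambda_\beta+o(1))\,\delta^{-(\al+p)}\varrho^{\beta(p-1)}\qquad\text{as }\delta\to0 .
\end{equation}
If $\Om$ is unbounded with compact boundary, then $\delta=|x|+O(1)$ and $n=x/|x|+O(1/|x|)$ near infinity. Therefore
\begin{equation}\label{eq:barinf}
-\Delta_{\al,p}|x|^{\tilde\ka}=(c_{\al,p,N}+o(1))\,\delta^{-(\al+p)}|x|^{\tilde\ka(p-1)}\qquad\text{as }|x|\to\infty,
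\end{equation}
uniformly over all such domains with boundary in a fixed ball.

\begin{proposition}\label{prop:inf}
If $\Om$ is asymptotically flat, then $\lambda^\infty_{\al,p}(\Om)=c_*(\Om)$.
\end{proposition}
\begin{proof}
For $\lambda<c_*(\Om)$, the functions $\varrho^\ka$ and $|x|^{\tilde\ka}$ are positive supersolutions of \eqref{eq:EL} near $\partial\Om$ and near infinity, respectively. Hence $\lambda^\infty_{\al,p}(\Om)\ge c_*(\Om)$.

Conversely, let $r>0$, and let $\varphi_\si$ be the product of $\delta^{\ka+\si/p}$ with a fixed cutoff that equals $1$ in $\Om_{r/2}$ and vanishes outside $\Om_r$. By Lemma \ref{lem:reg}(ii), $\M(\varphi_\si)$ is finite and tends to infinity as $\si\to0$. Also $\E(\varphi_\si)=|\ka+\si/p|^p\M(\varphi_\si)+O(1)$. Thus $\lambda^\infty_{\al,p}(\Om)\le c_{\al,p,1}$. If $\Om$ is unbounded, the same argument with $|x|^{\tilde\ka-\si/p}$ near infinity gives $\lambda^\infty_{\al,p}(\Om)\le c_{\al,p,N}$.
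\end{proof}

\begin{proposition}\label{prop:decay}
Let $\Om$ be asymptotically flat, let $\nu\ge\ka$, and let $u$ be a positive solution of \eqref{eq:EL} in $\Om_r$ with $\lambda=\lambda_\nu$.
\begin{enumerate}
\item[(i)] For every $\beta>\nu$ there is $c>0$ such that $u\ge c\,\delta^\beta$ near $\partial\Om$.
\item[(ii)] If $\int_{\Om_r}u^p\delta^{-(\al+p)}\dx<\infty$ and $\ka<\beta<\nu$, then $u\le C\delta^\beta$ near $\partial\Om$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), $\varrho^\beta$ is a subsolution near $\partial\Om$ by \eqref{eq:bar}. Moreover, $\varrho^{\beta p}\delta^{-(\al+p)}\asymp\delta^{p(\beta-\ka)-1}$ is integrable there by Lemma \ref{lem:reg}(ii). In case (ii), $\varrho^\beta$ is a supersolution near $\partial\Om$. Both claims now follow from \eqref{eq:grad} and Lemma \ref{lem:wcp}(i).
\end{proof}

\section{The level sets of the distance function}\label{sec:level}

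In this section $\Om$ is asymptotically flat and $0<r_0<1$. We assume that, in the sense of distributions,
\begin{equation}\label{eq:H}
\Delta\delta=\diver G+\frac f\delta\quad\text{in }\Om_{r_0},\qquad\text{where } G\in L^\infty(\Om_{r_0};\R^N)\ \text{ and }\ |f|\le C_*|G| .
\end{equation}
Integrals are over $\Om_{r_0}$ unless stated otherwise. Constants denoted by $C$, $C_0$, $C_1$ depend only on $N$ and $C_*$, while $C_T$ may also depend on a parameter $T$. For $0<\si\le1/2$, set
\[
\Lambda(\si):=\si\int\delta^\si\dmu,\qquad \omega_\si(t):=\frac{e^{-\si^2t}-e^{-\si t}}{\si}.
\]
For $t>0$ and $j\ge1$ we have the elementary bounds
\begin{equation}\label{eq:omega}
\tfrac12te^{-\si t}\le\omega_\si(t)\le t,\qquad|\omega_\si^{(j)}(t)|\le\si^2\omega_\si(t)+e^{-\si t}\le\Big(\si^2+\frac2t\Big)\omega_\si(t).
\end{equation}
By the coarea formula, $\Lambda(\si)$ is an Abel mean of the areas of the level sets of $\delta$. The integral $\int\omega_\si'(t)\dmu=(\Lambda(\si)-\Lambda(\si^2))/\si$ measures how these areas vary.

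\begin{proposition}\label{prop:key}
Assume \eqref{eq:H}, and let $\eta>0$. Then, as $\si\to0$,
\begin{equation}\label{eq:key1}
\Lambda(\si)\le\eta\int\delta^\si|G|^2\dmu+O(1).
\end{equation}
If $\Lambda(\si)$ stays bounded as $\si\to0$, then also
\begin{equation}\label{eq:key2}
\Big|\int\omega_\si'(t)\dmu\Big|\le\eta\int\omega_\si(t)|G|^2\dmu+O(1).
\end{equation}
The terms $O(1)$ may depend on $\eta$.
\end{proposition}

We first prove an estimate on a long but finite range of scales. The oscillation of $n$ will be measured by
\[
a(x):=\avg_{|z|<1/4}|n(x+\delta(x)z)-n(x)|^2 .
\]

\begin{lemma}\label{lem:block}
For every $T\ge2$ there is $\tau_T$ such that the following holds for all $\tau\ge\tau_T$. Let $\theta\in C_c^\infty(\tau-T,\tau+T)$ satisfy $0\le\theta\le1$ and $|\theta^{(j)}|\le1/T$ for $1\le j\le5$. Put
\[
U^*=\{|t-\tau|<2T\},\qquad\mathsf a=\int_{U^*}a\dmu,\qquad\mathsf g=\int_{U^*}|G|^2\dmu .
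\]
Then
\begin{gather}
\Big|\int(2\theta'-3\theta''+\theta''')(t)\dmu\Big|\le\frac CT\,\mathsf a,\label{eq:blockA}\\
\int\theta(t)\,a\dmu\le C_0\int(\theta'-\theta'')(t)\dmu+\frac CT\,\mathsf a+C_T\,\mathsf g .\label{eq:blockB}
\end{gather}
\end{lemma}

Estimate \eqref{eq:blockA} is motivated by Steiner's formula, according to which the third derivative of the area of smooth parallel surfaces is cubic in the curvatures. The level sets of $\delta$ are not smooth, so we work with a mollification of $\delta$. We use the classical fact that the Newton tensors of a Hessian are divergence free \cite{Reilly}.

\begin{proof}
{\bf Step 1: Mollification.} Take $\tau_T$ so large that $U^*\Subset\Om_{r_0}$. Put $U=\{|t-\tau|<T+1\}$ and $s=e^{-\tau-T-1}/(16T)$. Then
\[
16T\le\delta/s\le C_T\quad\text{in }U,
\]
and the $s$-neighborhood of $U$ lies in $U^*$. Let $k_s\ge0$ be a standard radial mollifier supported in $B_s(0)$, and define
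\[
\rho=k_s*\delta,\qquad d=\delta-\rho,\qquad m=\nabla\rho,\qquad A=D^2\rho,\qquad V=1-|m|^2 .
\]
Note that $|d|\le s$ and $|m|\le1$ everywhere. For $x\in U$ let
\[
b(x)=\avg_{|z|<s}\Big(|n(x+z)-n(x)|^2+\int_0^1|n(x+\gamma z)-n(x)|^2\,\mathrm d\gamma\Big).
\]
Since $|n|=1$, the following identities hold at a.e.\ $x\in U$:
\begin{gather*}
V=\int k_s(z)|n(x-z)-m(x)|^2\dz,\qquad \nabla V=-2Am=\int\nabla k_s(z)|n(x-z)-m(x)|^2\dz,\\
A=\int\nabla k_s(z)\otimes(n(x-z)-n(x))\dz,\\
d=-\int k_s(z)\int_0^1(n(x+\gamma z)-n(x))\cdot z\,\mathrm d\gamma\dz .
\end{gather*}
Here the $z$-integrals are over $B_s(0)$. It follows that
\begin{equation}\label{eq:point}
|n-m|^2+V+s|\nabla V|+s^2|A|^2+s^{-2}d^2\le Cb\qquad\text{a.e.\ in }U.
\end{equation}

If $x\in U$ and $|z|\le s$, then $B_{\delta(x)/8}(x)$ lies in both balls used to define $a(x)$ and $a(x+z)$. Averaging the triangle inequality over this ball gives $|n(x+z)-n(x)|^2\le C(a(x)+a(x+z))$. Hence
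\begin{equation}\label{eq:ba}
\int_Ub\dmu\le C\mathsf a,
\end{equation}
with $C$ independent of $T$. Furthermore, $b\le2\varepsilon_\Om(e^{-\tau+T+1})^2$. By enlarging $\tau_T$, we may thus assume that $C_Tb^{1/2}\le1/T$ in $U$ for each of the finitely many constants $C_T$ below.

Write $X\simeq Y$ if $|X-Y|\le C\mathsf a/T$. By \eqref{eq:ba}, we have $\int_UF\dx\simeq0$ whenever
\begin{equation}\label{eq:negl}
|F|\le\frac{Cb}{T\delta}+\frac{C_Tb^{3/2}}{\delta}.
\end{equation}
Every relation $\simeq$ below follows from \eqref{eq:point} and \eqref{eq:negl}.

\medskip
{\bf Step 2: A second variation formula.} Put $S_1=\tr A$ and $S_2=\frac12(S_1^2-|A|^2)$. Let $\vartheta$ be either $\theta$ or $2\theta-\theta'$, and let $\Phi(r)=r\vartheta(\log(1/r))$. Then $\Phi''(\delta)=(\vartheta''-\vartheta')(t)/\delta$, and
\[
|\Phi(r)|\le Cr,\qquad|\Phi'(r)|\le C,\qquad|\Phi^{(j)}(r)|\le\frac CTr^{1-j}\quad(j=2,3,4).
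\]
Both $\Phi(\delta)$ and $\Phi(\rho)$ have compact support in $U$, where $\rho\asymp\delta$. We claim that
\begin{equation}\label{eq:second}
\int(\vartheta''-\vartheta')(t)\dmu=\int\Phi''(\delta)\dx\simeq2\int\Phi(\rho)S_2\dx .
\end{equation}
Taylor's formula and an integration by parts give
\begin{align*}
\int\big(\Phi''(\delta)-\Phi''(\rho)\big)\dx&\simeq\int\Phi'''(\rho)\,d\dx\simeq\int\Phi'''(\rho)|m|^2d\dx\\
&=-\int\Phi''(\rho)\big(S_1d+m\cdot(n-m)\big)\dx\simeq0 .
\end{align*}
In the last step we used $2m\cdot(n-m)=V-|n-m|^2$. Next, since $2Am=-\nabla V$,
\[
2\int\Phi'(\rho)\,Am\cdot m\dx=\int V\big(\Phi''(\rho)|m|^2+\Phi'(\rho)S_1\big)\dx\simeq0 .
\]
Therefore
\[
\int\Phi''(\rho)\dx\simeq\int\Phi''(\rho)|m|^2\dx=-\int\Phi'(\rho)S_1\dx\simeq-\int\Phi'(\rho)\,(S_1m-Am)\cdot m\dx .
\]
As $\diver(S_1m-Am)=2S_2$, one more integration by parts proves \eqref{eq:second}.

\medskip
{\bf Step 3: Proof of \eqref{eq:blockA}.} Take $\vartheta=2\theta-\theta'$. Then $\Phi=\Xi'$, where $\Xi(r)=r^2\theta(\log(1/r))$ has compact support. The matrix $P=S_2I-S_1A+A^2$ is divergence free, by the symmetry of the third derivatives of $\rho$. Hence
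\[
0=\int\diver\big(\Xi(\rho)Pm\big)\dx=\int\Phi(\rho)\,Pm\cdot m\dx+\int\Xi(\rho)\tr(PA)\dx .
\]
By \eqref{eq:point}, we have $|\tr(PA)|\le Cs^{-3}b^{3/2}$ and
\[
|Pm\cdot m-S_2|=\big|-S_2V+\tfrac12S_1\,m\cdot\nabla V+\tfrac14|\nabla V|^2\big|\le Cs^{-2}b^{3/2}.
\]
So $\int\Phi(\rho)S_2\dx\simeq0$, and \eqref{eq:blockA} follows from \eqref{eq:second}.

\medskip
{\bf Step 4: Proof of \eqref{eq:blockB}.} Convolving \eqref{eq:H} with $k_s$ gives $s^2S_1(x)^2\le C\avg_{B_s(x)}|G|^2$ in $U$. Thus
\begin{equation}\label{eq:S1}
\int_Us^2S_1^2\dmu\le C\mathsf g .
\end{equation}
Now take $\vartheta=\theta$. By \eqref{eq:second},
\begin{align*}
\int\theta(t)\delta^2|A|^2\dmu=\int\Phi(\delta)|A|^2\dx&\simeq\int\Phi(\rho)|A|^2\dx\\
&\simeq\int\Phi(\rho)S_1^2\dx+\int(\theta'-\theta'')(t)\dmu .
\end{align*}
Together with \eqref{eq:S1}, this yields
\begin{equation}\label{eq:hess}
\int\theta(t)\delta^2|A|^2\dmu\le\int(\theta'-\theta'')(t)\dmu+\frac CT\,\mathsf a+C_T\,\mathsf g .
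\end{equation}

Next, test the equation $\Delta d=\diver G+f/\delta-S_1$ with $\theta(t)d/\delta$. We have $\nabla d=n-m$, $|\nabla(\theta(t)/\delta)|\le2\delta^{-2}$ and $|d|/\delta\le Cb^{1/2}/T$. Using \eqref{eq:ba}, \eqref{eq:S1} and Young's inequality, we get
\begin{equation}\label{eq:cacc}
\int\theta(t)|n-m|^2\dmu\le C\int_U\Big(\frac bT+\big(|G|+s|S_1|\big)b^{1/2}\Big)\dmu\le\frac CT\,\mathsf a+CT\,\mathsf g .
\end{equation}

Finally, for $|z|<1/4$ and $0\le\gamma\le1$, put $x_\gamma=x+\gamma\delta(x)z$. Then
\[
|n(x_1)-n(x)|^2\le3|n-m|^2(x)+3|n-m|^2(x_1)+\delta(x)^2\int_0^1|A(x_\gamma)|^2\,\mathrm d\gamma .
\]
The map $x\mapsto x_\gamma$ is bi-Lipschitz. Both its Jacobian and the ratio $\delta(x_\gamma)/\delta(x)$ lie in $[3/4,5/4]$. In particular, $(\theta(t(x))-1/T)^+\le\theta(t(x_\gamma))$. Multiply the last display by $(\theta(t(x))-1/T)^+$, integrate in $x$ and $z$, and change variables. This gives
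\[
\int\theta(t)\,a\dmu\le\frac{\mathsf a}T+C_0\int\theta(t)\big(|n-m|^2+\delta^2|A|^2\big)\dmu .
\]
Inserting \eqref{eq:hess} and \eqref{eq:cacc} proves \eqref{eq:blockB}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\omega(t)$ be $e^{-\si t}$ or $\omega_\si(t)$. By Lemma \ref{lem:reg}(ii), all the integrals below are finite. Fix $T\ge2$ and let $\si\le1/(2T)$. By \eqref{eq:omega}, $|\omega^{(j)}|\le\omega/T$ on $[4T,\infty)$ for all $j\ge1$. In particular, for $k\ge6$ the ratio $\omega(t)/\omega(kT)$ lies in $[e^{-2},e^2]$ when $|t-kT|<2T$.

Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$. There is an absolute constant $c>0$ such that Lemma \ref{lem:block} applies to
\[
\tau=kT,\qquad\theta(t)=c\,\chi(t/T-k)\,\omega(t)/\omega(kT),
\]
for all $k\ge k_0$, with $k_0$ independent of $\si$. Multiply the two resulting inequalities by $\omega(kT)/c$ and sum over $k\ge k_0$. The sets $U^*$ have bounded overlap. The omitted terms involve only a bounded range of $t$, where $\omega$ and its derivatives are bounded uniformly in $\si$. We obtain
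\begin{gather}
\Big|\int(2\omega'-3\omega''+\omega''')\dmu\Big|\le\frac CT\int\omega a\dmu+O(1),\label{eq:sumA}\\
\int\omega a\dmu\le C_0\int(\omega'-\omega'')\dmu+\frac CT\int\omega a\dmu+C_T\int\omega|G|^2\dmu+O(1),\label{eq:sumB}
\end{gather}
where $O(1)$ depends on $T$ but not on $\si$.

We use these inequalities with two different values of $T$. In \eqref{eq:sumB} we fix $T$ once and for all so that $C/T\le1/2$, and absorb the second term on the right. We then insert the result in \eqref{eq:sumA}, where $T$ is still free. For every $T\geq2$ this gives, as $\si\to0$,
\begin{equation}\label{eq:sumC}
\Big|\int(2\omega'-3\omega''+\omega''')\dmu\Big|\le\frac CT\Big(2C_0\int(\omega'-\omega'')\dmu+C_1\int\omega|G|^2\dmu\Big)+O(1),
\end{equation}
with $C$, $C_0$ and $C_1$ independent of $T$.

For $\omega=e^{-\si t}$, the left side of \eqref{eq:sumC} is at least $2\Lambda(\si)$, and $\omega'-\omega''<0$. Taking $T$ large proves \eqref{eq:key1}. For $\omega=\omega_\si$ we have
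\[
\int\big(|\omega''|+|\omega'''|\big)\dmu\le2\Lambda(\si)+2\Lambda(\si^2).
\]
So if $\Lambda$ is bounded, the terms with $\omega''$ and $\omega'''$ in \eqref{eq:sumC} are $O(1)$. Taking $T$ large and absorbing $\int\omega'\dmu$ into the left side proves \eqref{eq:key2}.
\end{proof}

\section{Bounded domains}\label{sec:bdd}

The following theorem is the central step. It applies to unbounded domains as well.

\begin{theorem}\label{thm:liou}
Let $\Om$ be asymptotically flat and let $\al+p\ne1$. If $u$ is a positive solution of \eqref{eq:EL} in $\Om_r$ with $\lambda=c_{\al,p,1}$, then $\int_{\Om_r}u^p\delta^{-(\al+p)}\dx=\infty$.
\end{theorem}
\begin{proof}
We work in $\Om_{r_0}$, where $r_0=\min\{r,1\}/4$. Define
\[
w=\log\frac u{\delta^\ka},\qquad Z=\frac{\delta\nabla u}{\ka u},\qquad W=|Z|^{p-2}Z,\qquad G=n-W,
\]
and
\[
J=(p-1)|Z|^p+1-p\,W\cdot n .
\]
By \eqref{eq:grad}, $Z$, $W$, $G$ and $J$ are bounded. The function $W\mapsto(p-1)|W|^{p/(p-1)}$ is strictly convex and has a positive definite Hessian near the unit sphere. Since $J$ is its first order Taylor remainder at $n$, we have
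\begin{equation}\label{eq:JG}
J\asymp|G|^2 .
\end{equation}
Note that $|\ka|^{p-2}\ka W=\delta^{p\ka}u^{1-p}\,\delta^{-\al}|\nabla u|^{p-2}\nabla u$. Taking the divergence and using \eqref{eq:EL}, we obtain the Riccati equation
\begin{equation}\label{eq:ric}
-\diver W=\ka J/\delta .
\end{equation}
Hence \eqref{eq:H} holds with $f=-\ka J$. Since $\delta\nabla w=\ka(Z-n)$, we also have
\begin{equation}\label{eq:Ww}
\delta\,W\cdot\nabla w=\ka\big(|Z|^p-W\cdot n\big)=\frac\ka{p-1}(J-G\cdot n).
\end{equation}

Suppose that the conclusion fails. Then $\int e^{pw}\dmu<\infty$. By Proposition \ref{prop:decay}(i) with $\nu=\ka$, we have $w\ge-\eta t-C_\eta$ for every $\eta>0$. Therefore
\begin{equation}\label{eq:w}
|w|\le\eta t+C_\eta+e^{pw}.
\end{equation}
Let $\varphi$ be one of the functions $\delta^\si$, $\omega_\si(t)$ and $\delta^\si w$. By Lemma \ref{lem:reg}(ii) and \eqref{eq:w}, $|\varphi|+\delta|\nabla\varphi|\in L^1(\mu)$. We may thus test \eqref{eq:ric} with $\zeta_j\varphi$ times a fixed cutoff vanishing near $\{\delta=r_0\}$, and let $j\to\infty$. This gives
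\begin{equation}\label{eq:test}
\int W\cdot\nabla\varphi\dx=\ka\int\varphi J\dmu+O(1).
\end{equation}
Here and below $O(1)$ is bounded as $\si\to0$. Indeed, $\varphi$ and $\nabla\varphi$ are bounded on $\{r_0/2\le\delta\le r_0\}$ uniformly in $\si$.

\medskip
{\bf Step 1.} Taking $\varphi=\delta^\si$ gives $\int\delta^\si J\dmu\le C\Lambda(\si)+O(1)$. We combine this with \eqref{eq:JG} and with \eqref{eq:key1} for a small $\eta$. Both $\Lambda(\si)$ and $\int\delta^\si J\dmu$ are then bounded, so
\begin{equation}\label{eq:fin}
\Lambda(\si)=O(1),\qquad\int J\dmu<\infty .
\end{equation}

{\bf Step 2.} Taking $\varphi=\omega_\si(t)$ and using $W\cdot n=1-G\cdot n$ gives
\[
\int\omega_\si'(t)\,G\cdot n\dmu=\ka\int\omega_\si(t)J\dmu+\int\omega_\si'(t)\dmu+O(1).
\]
On the left side, $\omega_\si'(t)=\delta^\si-\si\delta^{\si^2}$. By the Cauchy--Schwarz inequality and \eqref{eq:fin},
\[
\si\int\delta^{\si^2}|G|\dmu\le\Lambda(\si^2)^{1/2}\Big(\int|G|^2\dmu\Big)^{1/2}=O(1).
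\]
On the right side, \eqref{eq:key2} and \eqref{eq:JG} give $|\int\omega_\si'\dmu|\le\frac{|\ka|}2\int\omega_\si J\dmu+O(1)$. Multiplying the identity by $\ka$ and using \eqref{eq:omega}, we conclude that
\begin{equation}\label{eq:sign}
\ka\int\delta^\si G\cdot n\dmu\ge\frac{\ka^2}2\int\omega_\si(t)J\dmu-O(1)\ge\frac{\ka^2}4\int t\,\delta^\si J\dmu-O(1).
\end{equation}

{\bf Step 3.} Taking $\varphi=\delta^\si w$ and using \eqref{eq:Ww} and \eqref{eq:fin} gives
\[
\si\int\delta^\si w\,(1-G\cdot n)\dmu=\frac\ka{p-1}\int\delta^\si G\cdot n\dmu+\ka\int\delta^\si wJ\dmu+O(1).
\]
Since $|G|\le\frac12+CJ$, it follows from \eqref{eq:sign} that
\[
\si\int\delta^\si\Big(w+\frac{|w|}2\Big)\dmu\ge\int\Big(\frac{\ka^2t}{4(p-1)}-C|w|\Big)\delta^\si J\dmu-O(1).
\]
Apply \eqref{eq:w} with $C\eta\le\ka^2/(4(p-1))$. As $J$ is bounded, \eqref{eq:fin} gives $\int(C_\eta+e^{pw})J\dmu<\infty$. Hence there is a constant $C'$ such that, for all small $\si$,
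\[
\si\int\delta^\si\Big(w+\frac{|w|}2\Big)\dmu\ge-C'.
\]
For every $L>0$ there is $C_L$ such that $w+|w|/2\le-L+C_Le^{pw}$ for all real $w$. Therefore
\[
L\Lambda(\si)\le C'+C_L\,\si\int e^{pw}\dmu .
\]
Letting $\si\to0$ and then $L\to\infty$ shows that $\Lambda(\si)\to0$. This contradicts Lemma \ref{lem:reg}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for bounded domains]
The value of $\lambda^\infty_{\al,p}(\Om)$ is given by Proposition \ref{prop:inf}. If $\Gamma_{\al,p}(\Om)>0$, a minimizer exists by Lemma \ref{lem:cpt}. It has constant sign by Section \ref{sub:pos} and is unique by Lemma \ref{lem:wcp}(ii). Its boundary behavior follows from Proposition \ref{prop:decay}.

Conversely, suppose that $u>0$ is a minimizer and that $H_{\al,p}(\Om)=c_{\al,p,1}$. If $\al+p\ne1$, Theorem \ref{thm:liou} gives $\M(u)=\infty$. If $\al+p=1$, then $\E(u)=0$, so $u$ is constant, and $\M(u)=\infty$ by Lemma \ref{lem:reg}(ii). In both cases we have a contradiction.
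\end{proof}

\section{Unbounded domains}\label{sec:unbdd}

It remains to treat the threshold coming from infinity. In \cite{LP,DPD} this is done with barriers. We give a short proof by averaging, which makes no assumption on the regularity of $\partial\Om$.

\begin{proposition}\label{prop:ext}
Let $\Om$ be unbounded with compact boundary, and let $\al+p\ne N$. If $u$ is a positive solution of \eqref{eq:EL} in $\Om$ with $\lambda=c_{\al,p,N}$, then $\M(u)=\infty$.
\end{proposition}
\begin{proof}
For large $R=|x|$, put $e=x/R$ and
\[
w=\log\frac u{R^{\tilde\ka}},\qquad Z=\frac{R\nabla u}{\tilde\ka u},\qquad W=|Z|^{p-2}Z,\qquad J=(p-1)|Z|^p+1-p\,W\cdot e .
\]
As before, $Z$ is bounded and $J\asymp|W-e|^2\asymp|Z-e|^2$. Since $R/\delta=1+O(1/R)$, the computation that gave \eqref{eq:ric} now gives
\[
-\diver\big(R^{1-N}(R/\delta)^\al W\big)=\tilde\ka R^{-N}\big(J+O(1/R)\big).
\]
Denote the mean over the sphere of radius $R$ by a bar, and let $F(R)$ be the mean of $(R/\delta)^\al W\cdot e$. Then $RF'=-\tilde\ka\bar J+O(1/R)$. As $F$ is bounded, $\int^\infty\bar J\,\mathrm dR/R<\infty$, and $F$ has a limit at infinity. This limit is $1$, because $|F-1|\le C\bar J^{1/2}+C/R$. Consequently,
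\[
\tilde\ka\,(F(R)-1)=\tilde\ka^2\int_R^\infty\bar J(r)\frac{\mathrm dr}r+O(1/R)\ge-C/R .
\]
We have $R\,\partial_Rw=\tilde\ka(Z\cdot e-1)$, and Taylor's formula gives $(p-1)(Z\cdot e-1)=W\cdot e-1+O(J)$. Hence $R\bar w'\ge-C\bar J-C/R$, so $\bar w$ is bounded below. By Jensen's inequality,
\[
\M(u)\ge c\int^\infty e^{p\bar w(R)}\frac{\mathrm dR}R=\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for unbounded domains]
The arguments given for bounded domains apply without change. In addition, we must exclude a positive minimizer $u$ when $H_{\al,p}(\Om)=c_{\al,p,N}$. For $\al+p\ne N$, this is Proposition \ref{prop:ext}. For $\al+p=N$, the function $u$ would be constant, while $\delta^{-N}$ is not integrable at infinity.
\end{proof}

\section{Lipschitz domains}\label{sec:lip}

In this section $\ka\ne0$, and we write $c=c_{\al,p,1}$ and $H=H_{\al,p}$. For a function $g$ on $\R^{N-1}$, let $E_g=\{(x',x_N)\mid x_N>g(x')\}$. Recall that the half-space has $H(E_0)=c$ \cite[Proposition 3.3]{DPD}. We first show that a bump of arbitrarily small slope can lower this constant.

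\begin{lemma}\label{lem:bump}
For every $\ep>0$ there is $g\in C_c^\infty(\R^{N-1})$, supported in the unit ball, such that $|\nabla g|\le\ep$ and $H(E_g)<c$.
\end{lemma}
\begin{proof}
Consider the planar domain $\{(x,y)\mid y>\ep\cos x\}$ with $\ep$ small, and let $Q$ be its part over $0<x<2\pi$. At almost every point, $n=(n_1,n_2)$ is the inner normal at a boundary point $(\xi,\ep\cos\xi)$ with $|\xi-x|\le\ep\delta$. Hence
\begin{equation}\label{eq:normal}
1\le1/n_2\le1+\ep^2/2\ \text{ in }Q,\qquad n=(\ep\sin x,1)+O(\ep^2)\ \text{ for bounded }y .
\end{equation}
Let $q$ be a Lipschitz function supported in an interval $[1/2,2R]$, to be chosen below. Set
\[
\psi_\si(r)=\min\{(4r)^\si,\,1,\,(3R/r)^\si\},\qquad\psi=\psi_\si(\delta)+\ep\sgn(\ka)\,q(y)\cos x,\qquad v=\delta^\ka\psi^{1/p}.
\]
For small $\ep$ and $\si$, we have $\psi_\si(\delta)=1$ on the support of $q$, $\psi>0$, and $\delta|\nabla\psi|\le|\ka|\psi/2$. Since $|\nabla v|^p\delta^{-\al}=\delta^{-1}\psi\,|\ka n+\delta\nabla\psi/(p\psi)|^p$, Taylor's formula gives
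\[
I:=|\ka|^{1-p}\int_Q\big(|\nabla v|^p\delta^{-\al}-c\,v^p\delta^{-(\al+p)}\big)\le\sgn(\ka)\int_Qn\cdot\nabla\psi+C\int_Q\delta\frac{|\nabla\psi|^2}\psi,
\]
where $C=C(\ka,p)$.

Integration along vertical lines gives $\int_Q\psi_\si'(\delta)n_2=0$ and $\int_Q|\psi_\si'(\delta)|n_2=4\pi$. So $|\int_Q\psi_\si'(\delta)|\le2\pi\ep^2$ by \eqref{eq:normal}. In the same way, $\int_Q\delta\,\psi_\si'(\delta)^2/\psi_\si(\delta)=O(\si)$. Evaluating the terms that contain $q$ by \eqref{eq:normal}, we arrive at
\[
I\le\pi\ep^2\Big[2-\int q\dy+C\int y\,(q^2+q'^2)\dy\Big]+O(\ep^3)+O(\si),
\]
with $C$ independent of $q$. Let $q=1/(2Cy)$ on $[1,R]$, and let $q$ be affine on $[1/2,1]$ and on $[R,2R]$. The bracket then equals $-(\log R)/(4C)+O(1)$ as $R\to\infty$. We choose $R$ large, then $\ep$ small, and then $\si$ small, and obtain $I<0$. This remains true when $v$ is replaced by $\zeta_jv$ with $j$ large.

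Let $0\ne\chi\in C_c^\infty(\R^{N-1})$. As $L\to\infty$, the quotient $\E/\M$ of $(\zeta_jv)(x_1,x_N)\chi(x'/L)$ in $\{x_N>\ep\cos x_1\}$ tends to the quotient of $\zeta_jv$ on $Q$. It is therefore less than $c$ for some $L$. Now cut off $\ep\cos x_1$ slowly, far from the support of this test function. This does not change $\delta$ on that support, and it produces $g\in C_c^\infty(\R^{N-1})$ with $|\nabla g|\le2\ep$ and $H(E_g)<c$. A dilation brings the support of $g$ into the unit ball. Since $\ep$ can be arbitrarily small, the lemma follows.
\end{proof}

To prove Theorem \ref{thm:counter}, we start from a smooth domain with a gap and add a sequence of very small bumps. The Hardy constant of each bump is slightly larger than that of the current domain. The bump then barely changes the minimizer, but in the limit the bumps close the gap.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
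{\bf Step 1: The initial domain.} Assume that $\ep\le1$, and take $g$ from Lemma \ref{lem:bump}. An $L$-bi-Lipschitz homeomorphism of $\R^N$ changes $H$ by a factor of at most $L^{C}$, where $C=C(N,p,\al)$. Using vertical shears, we see that $h(s):=H(E_{sg})$ is positive and continuous on $[0,1]$. Moreover, $h(1)<h(0)=c$. By a {\em bump of type $s$} we mean a function $s\ell\,g((\cdot-z')/\ell)$ with $\ell>0$ and $z'\in\R^{N-1}$. Its epigraph has Hardy constant $h(s)$.

Let $O$ be a smooth bounded convex domain if $\ka>0$, and the exterior of such a domain if $\ka<0$. Choose it so that it coincides with $E_0$ in $B_{10}(0)$. In both cases $\ka\Delta\delta\le0$ in $O$, so $\delta^\ka$ is a supersolution of \eqref{eq:EL} with $\lambda=c$. Thus $H(O)\ge c$.

For an $\ep$-Lipschitz function $f$ supported in the unit ball of $\R^{N-1}$, let $O[f]$ be the domain that equals $E_f$ inside $B_{10}(0)$ and equals $O$ outside this ball. Note that $c_{\al,p,N}>c$ when $\ka<0$. By Proposition \ref{prop:inf}, $\lambda^\infty_{\al,p}(O[f])=c$ whenever $f$ is smooth. In particular, $H(O)=c$.

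Choose disjoint closed balls $D_0,D_1,\dots$ in the punctured unit ball of $\R^{N-1}$, with centers $z_j'\to0$ and radii $o(|z_j'|)$. Let $g_0$ be a sufficiently small bump of type $1$ supported in $D_0$. Rescaling a test function for $E_g$ shows that $H(O[g_0])<c$. Shears cut off in the variable $x_N$ show that $s\mapsto H(O[sg_0])$ is continuous. We can therefore choose $f_0=sg_0$ and a number $c'$ with
\[
h(1)<H(O[f_0])<c'<c .
\]

{\bf Step 2: Adding one bump.} Suppose that $f_j$ is smooth, $\ep$-Lipschitz and supported in $D_0\cup\dots\cup D_j$. Suppose also that $\Om^j:=O[f_j]$ has $H_j:=H(\Om^j)\in(h(1),c')$. Let $\delta_j$ be the distance function of $\Om^j$, and let $u_j$ be its positive minimizer with $\M(u_j)=1$. Choose $s_j$ such that
\[
H_j<h(s_j)<\min\{c,\,H_j+2^{-j}\},
\]
and put $O^\ell=O[f_j+s_j\ell\,g((\cdot-z_{j+1}')/\ell)]$. As $\ell\to0$, the distance function $\delta^\ell$ of $O^\ell$ tends uniformly to $\delta_j$, and so $\limsup H(O^\ell)\le H_j<c$. For small $\ell$, the domain $O^\ell$ thus has a positive normalized minimizer $u^\ell$. We claim that
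\begin{equation}\label{eq:stab}
H(O^\ell)\to H_j\quad\text{and}\quad u^\ell\to u_j\ \text{ in }L^p_\loc(\Om^j)\qquad\text{as }\ell\to0 .
\end{equation}
Since $u_j$ is unique, it suffices to verify the hypothesis of Lemma \ref{lem:cpt}(ii).

Fix $H_j<\lambda<\lambda'<h(s_j)$. Let $z=(z_{j+1}',0)$, and let $8d$ be the radius of $D_{j+1}$. Take $r<d/4$ small and $\ell<r/4$, and let $\E,\M$ refer to $O^\ell$. In $B_{2d}(z)$, the function $\delta^\ell$ is the distance function of the epigraph of the new bump alone. In $\{\delta_j<r\}\setminus B_d(z)$ we have $\delta^\ell=\delta_j$. Since $h(s_j)>\lambda'$ and $\lambda^\infty_{\al,p}(\Om^j)>\lambda'$, the inequality $\E\ge\lambda'\M$ holds for test functions supported in either of these two sets.

Take Lipschitz functions $\chi_1,\chi_2\ge0$ with $\chi_1^p+\chi_2^p=1$ and $|\nabla\chi_i|\le C/d$, such that $\chi_1$ is supported in $B_{2d}(z)$ and $\chi_2$ vanishes near $\overline{B_d(z)}$. If $\varphi\in C_c^\infty(O^\ell\cap\{\delta_j<r\})$, then $\delta^\ell\le2r$ on its support. By Minkowski's inequality,
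\[
(\lambda'\M(\varphi))^{1/p}\le\big(\E(\chi_1\varphi)+\E(\chi_2\varphi)\big)^{1/p}\le\E(\varphi)^{1/p}+C\frac rd\,\M(\varphi)^{1/p}.
\]
For $r$ small this gives $\E(\varphi)\ge\lambda\M(\varphi)$, uniformly in $\ell<r/4$. In the exterior case, \eqref{eq:barinf} gives the same inequality outside a large ball that does not depend on $\ell$. This proves \eqref{eq:stab}.

\medskip
{\bf Step 3: The induction.} At stage $j$, choose a compact set $K_j\subset\Om^j$ and a number $d_j>0$ such that the strict inequalities
\begin{equation}\label{eq:tight}
\min_{K_i}\delta_j>d_i,\qquad\int_{K_i}u_j^p\,\delta_j^{-(\al+p)}\dx>1-2^{-i}
\end{equation}
hold for $i=j$. Assume inductively that they also hold for all $i<j$. Choose a function in $C_c^\infty(E_{s_jg})$ whose quotient $\E/\M$ is less than $H_j+2^{-j}$. By \eqref{eq:stab}, we can define $\Om^{j+1}=O[f_{j+1}]$ to be $O^\ell$, with $\ell$ so small that the following conditions hold.
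\begin{itemize}
\item $H_{j+1}\in(h(1),c')$ and $|H_{j+1}-H_j|<2^{-j}$.
\item The inequalities \eqref{eq:tight} hold with $j+1$ in place of $j$, for all $i\le j$.
\item The copy $\varphi_j$ of the chosen test function, dilated by $\ell$ and translated by $z$, is supported in $B_{2d}(z)$.
\end{itemize}

{\bf Step 4: The limit.} Let $f=\lim f_j$ and $\Om=O[f]$. The function $f$ is smooth away from $0$, where it satisfies $|\nabla f|\le\ep$, and $f(x')=o(|x'|)$ as $x'\to0$. This proves (i).

We have $\delta_j\to\delta$ uniformly, so $H_\infty:=\lim H_j\le H(\Om)$. By Lemma \ref{lem:cpt}(i), a subsequence of $(u_j)$ converges locally to some $u\in\Wz(\Om)$ with $\E(u)\le H_\infty$ and $\M(u)\le1$. By \eqref{eq:tight}, each $K_i$ lies in $\Om$, and $\M(u)=1$. Hence $u$ is a minimizer, and $H(\Om)=H_\infty\in[h(1),c']$.

The later bumps do not change the distance function on the support of $\varphi_j$. So $\varphi_j\in C_c^\infty(\Om)$ has quotient less than $H_j+2^{-j}$ in $\Om$. The supports of the $\varphi_j$ shrink to the boundary point $0$. Therefore $\lambda^\infty_{\al,p}(\Om)\le H_\infty=H(\Om)$, which proves (ii).
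\end{proof}

\section{Concluding remarks}\label{sec:final}

The other two problems in \cite[Section 8]{DPD} have short answers.

\begin{remark}
(i) {\em For every $N\ge2$ and $1<\al+p<N$, there are smooth exterior domains with a positive spectral gap.} As in \cite{DPD}, the boundary is allowed to be disconnected. Let $\Om=\R^N\setminus(\mathbb Z^N\cap B_R(0))$ with $R$ large, and let $0\ne\varphi\in C_c^\infty(B_{1/2}(0))$. On the support of $\varphi(\cdot/R)$ we have $\delta=\dist(\cdot,\mathbb Z^N)$. The weights $\delta^{-\al}$ and $\delta^{-(\al+p)}$ are thus periodic and locally integrable there. So $\varphi(\cdot/R)\in\Wz(\Om)$, and $H_{\al,p}(\Om)=O(R^{-p})$. Now replace the removed points by sufficiently small closed balls. By the remark after Lemma \ref{lem:cpt}, we obtain smooth exterior domains with arbitrarily small Hardy constant. Their Hardy constant at infinity is $\min\{c_{\al,p,1},c_{\al,p,N}\}>0$.

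(ii) {\em If $\Om$ is an asymptotically flat exterior domain and $\al+p\in\{1,N\}$, then $-\Delta_{\al,p}$ is subcritical in $\Om$.} If $\al+p=N$, then $\ka>0$, and by \eqref{eq:bar} the function $\varrho^\ka$ is a supersolution of $-\Delta_{\al,p}u=0$ near $\partial\Om$ that tends to zero there. If $\al+p=1$, then $\tilde\ka<0$, and by \eqref{eq:barinf} the same is true of $|x|^{\tilde\ka}$ near infinity. In each case, the minimum of this function and a small positive constant extends to a nonconstant positive supersolution in $\Om$. A critical operator has only one positive supersolution up to a factor \cite[Theorem 4.15]{PP}, and constants are solutions. Hence the operator is subcritical.
\end{remark}

We end with two questions that our results leave open.
\begin{enumerate}
\item The examples in Theorem \ref{thm:counter} have $H_{\al,p}(\Om)<c_{\al,p,1}$. For which $\al$ and $p$ is there a bounded Lipschitz domain that admits a minimizer and has $H_{\al,p}(\Om)=c_{\al,p,1}$?
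\item Theorem \ref{thm:main} determines only the exponent of decay of a minimizer. What is the weakest condition on $\varepsilon_\Om$ that yields the two-sided bound $u\asymp\delta^\nu$, proved in \cite{DPD} for $C^{1,\gamma}$-domains?
\end{enumerate}

\end{document}
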